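\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}[section]
\newcommand{\xd}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dn}{\partial_{\mathbf n}}

\title[Sharp nonlocal-to-local rates for CH equations]{Nonlocal-to-local convergence of Cahn-Hilliard equations: sharp rates under Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rate at which nonlocal Cahn-Hilliard equations on a smooth bounded domain converge to the local equation. The kernel is generated by an arbitrary radial mollifier, the potential may be singular or of obstacle type, the initial datum has only finite energy, and the viscosity may be zero. In the natural norms of the problem the error is bounded by the truncated first moment $\ell_\ep$ of the mollifier, and this bound is attained for every domain, potential and family of kernels. For rescaled kernels the known rate $\ep^{1/2}$ thus becomes $\ep$, and for solutions in the smooth range of the potential we identify the first-order term. For the inviscid equation we also study the $L^2$ error uniformly in time. It is of order $\ell_\ep$ for the quartic potential and at most of order $\ell_\ep^{3/4}$ in general. The exponent $3/4$ is optimal for the double-obstacle potential.
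\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the speed of convergence, as $\ep\searrow0$, of the solutions to the nonlocal Cahn-Hilliard system
\begin{align}
\label{NL1}
\partial_tu_\ep-\Delta\mu_\ep=0\qquad&\text{in }(0,T)\times\Omega\,,\\
\label{NL2}
\mu_\ep=\tau_\ep\partial_tu_\ep+B_\ep u_\ep+\Psi'(u_\ep)-g_\ep\qquad&\text{in }(0,T)\times\Omega\,,\\
\label{NL3}
\dn\mu_\ep=0\qquad&\text{on }(0,T)\times\partial\Omega\,,\\
\label{NL4}
u_\ep(0)=u_{0,\ep}\qquad&\text{in }\Omega\,.
\end{align}
Here $\Omega\subset\R^d$, $d\ge2$, is a smooth bounded domain, $\Psi$ is a double-well potential, $\tau_\ep\ge0$ is a viscosity coefficient, $g_\ep$ is a forcing term, and formally
\[
B_\ep v(x)=\int_\Omega K_\ep(x,y)(v(x)-v(y))\xd y\,,\qquad
K_\ep(x,y)=\frac{\rho_\ep(|x-y|)}{|x-y|^2}\,,
\]
for a family of mollifiers $(\rho_\ep)_\ep$. The limit is the local system
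\begin{equation}\label{LOC}
\partial_tu-\Delta\mu=0\,,\qquad
\mu=\tau\partial_tu-\Delta u+\Psi'(u)-g\,,\qquad
\dn u=\dn\mu=0\,,\qquad u(0)=u_0\,.
\end{equation}
The equations are called viscous if the viscosity is positive, and pure otherwise.

The local model is due to Cahn and Hilliard \cite{CH}, and the nonlocal one was derived from a lattice gas by Giacomin and Lebowitz \cite{GL}. Their energies are linked by the results of Bourgain, Brezis and Mironescu \cite{BBM} and of Ponce \cite{Ponce}. Convergence of the solutions was first proved on the torus \cite{MRST,DRST}. Davoli, Scarpa and Trussardi \cite{DST} then treated \eqref{NL1}--\eqref{NL4} for general mollifiers and potentials, provided that $\tau_\ep>0$. Their Theorem~3.3, which gives no rate, is our starting point. The viscosity was removed for $W^{1,1}$ kernels in \cite{DST2}. Abels and Terasawa \cite{AT} removed it for singular, possibly anisotropic, kernels and potentials of logarithmic type. All these results rest on compactness.

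Rates were obtained by Abels and Hurm \cite{AH}. For compactly supported $W^{1,1}$ kernels with $\rho_\ep=\ep^{-d}\rho(\cdot/\ep)$, they proved
\begin{equation}\label{AH}
\|B_\ep u+\Delta u\|_{L^2(\Omega)}\le C\ep^{1/2}\|u\|_{H^3(\Omega)}\qquad\text{if }\dn u=0\,,
\end{equation}
and deduced the rate $\ep^{1/2}$ for the solutions when the limit belongs to $L^2(0,T;H^3(\Omega))$. Abels, Hurm and Knopf \cite{AHK} extended \eqref{AH} to a class of singular anisotropic kernels, and to $L^p$ with rate $\ep^{1/p}$. Balzarotti and Fanizza \cite{BF} considered a different model, the fractional Laplacian with exterior Neumann conditions. They obtained the rate $1-s$, again for limits in $L^2(0,T;H^3(\Omega))$, and left its optimality open.

There are three obstacles to a sharp result in the generality of \cite{DST}. First, the exponent in \eqref{AH} is optimal \cite{AH}, because $B_\ep u+\Delta u$ is of order one in a boundary layer. Second, $H^3$ regularity is not available for general potentials, such as the double-obstacle one. Third, a general mollifier has no smoothness and no scaling structure.

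We deal with them by proving that
\begin{equation}\label{key}
\|B_\ep u+\Delta u\|_{V_\ep^*}\le C\ell_\ep\|u\|_{H^2(\Omega)}\quad\text{if }\dn u=0\,,\qquad
\ell_\ep:=\frac1{2d}\int_{\R^d}\min\{|z|,1\}\rho_\ep(|z|)\xd z\,,
\end{equation}
where $V_\ep$ is the nonlocal energy space and $C$ depends only on $\Omega$. To do so, we write the kernel as an average of uniform measures on spheres and work at one radius at a time. The leading part of the boundary layer is a tangential vector field. It is divergence free up to a small error, and this is why two derivatives suffice.

Our main results are the following.
\begin{itemize}
\item The error is $O(\ell_\ep)$ in $L^\infty(0,T;H^1(\Omega)^*)\cap L^2(0,T;V_\ep)$, for all the kernels, potentials and data of \cite{DST}, with or without viscosity. In the viscous case it is $O(\ell_\ep)$ also in $L^\infty(0,T;L^2(\Omega))$.
\item The order $\ell_\ep$ is attained for every domain, potential and family of kernels. For short-range kernels and limits that stay in the smooth range of $\Psi$, we compute the limit of $(u_\ep-u)/\ell_\ep$. It vanishes only if $u(t)$ is locally constant on $\partial\Omega$.
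\item For the pure equation, the optimal exponent in $L^\infty(0,T;L^2(\Omega))$, uniformly on bounded sets of data, depends on the potential. For $d=2,3$ it equals $1$ for the quartic potential and $3/4$ for the double-obstacle potential.
\end{itemize}

Some of the tools have precedents. For the linear Poisson problem with smooth rescaled kernels and regular solutions, Shi and Sun \cite{SS} used the structure of the boundary layer to reach first order. See \cite{HST} for recent rates for linear nonlocal problems. Mollifying at the scale of the kernel, as in Lemma~\ref{l:split}, is a device used in \cite{BBM,Ponce,BIK}. The comparison of solutions in the dual norm is the scheme of \cite{AH}. The obstacle example uses the critical perforations of Cioranescu and Murat \cite{CM}.

Section~\ref{s:setting} contains the assumptions and the proof of \eqref{key}. The theorems are stated in Section~\ref{s:results} and proved, in order, in Sections~\ref{s:wp}--\ref{s:pure}.

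\section{Mathematical setting}\label{s:setting}

\subsection{Assumptions}
The set $\Omega\subset\R^d$, $d\ge2$, is bounded, open and connected, with smooth boundary $\Gamma$ and outer normal $\mathbf n$. We write $\nabla_\Gamma$ and $\Delta_\Gamma$ for the tangential gradient and Laplacian. We fix $T>0$ and set $Q:=(0,T)\times\Omega$. On $S:=S^{d-1}$, the symbol $\mathrm d\sigma$ denotes the uniform probability measure.

The functions $\rho_\ep:(0,\infty)\to[0,\infty)$ are measurable, and we assume that
\[
\nu_\ep(\mathrm dr):=\frac{|S^{d-1}|}{2d}\rho_\ep(r)r^{d-1}\xd r\ \text{ is a probability measure}\,,\qquad
\ell_\ep=\int\min\{r,1\}\xd\nu_\ep\to0\,.
\]
These conditions are equivalent to the normalization and concentration conditions of \cite{DST}. Where explicitly stated, we also use the short-range condition
\begin{equation}\label{short}
\int\min\{r,1\}^2\xd\nu_\ep=o(\ell_\ep)\,.
\end{equation}
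If $\rho_\ep=\ep^{-d}\rho(\cdot/\ep)$ with $\int_0^\infty\rho(r)r^d\xd r<\infty$, then $\ell_\ep/\ep$ has a positive finite limit and \eqref{short} holds, by dominated convergence. For the regional fractional Laplacian of order $s=1-\ep$, the quantity $\ell_\ep$ is comparable to $1-s$.

As in \cite{DST}, $\Psi=\hat\gamma+\hat\Pi$. The function $\hat\gamma:\R\to[0,+\infty]$ is convex and lower semicontinuous with $\hat\gamma(0)=0$, and $\gamma:=\partial\hat\gamma$ satisfies $\operatorname{Int}D(\gamma)\neq\emptyset$. The function $\Pi=\hat\Pi'$ is $C_\Pi$-Lipschitz, with $\hat\Pi(0)=\Pi(0)=0$. This covers the quartic, logarithmic and double-obstacle potentials.

\subsection{Variational setting and preliminaries}
Let $H:=L^2(\Omega)$, with product $(\cdot,\cdot)$ and norm $\|\cdot\|$, and let
\[
V:=H^1(\Omega)\,,\qquad W:=\{v\in H^2(\Omega):\dn v=0\}\,,\qquad \cD:=W\cap C^\infty(\overline\Omega)\,.
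\]
The space $\cD$ contains the Neumann eigenfunctions, so it is dense in $W$ and in $V$. We denote by $P_R$ the projection onto the eigenfunctions with eigenvalue at most $R^2$. The mean of $v\in V^*$ is $v_\Omega$, and $\cN$ is the inverse of the Neumann operator $-\Delta$ on elements of zero mean. We set $\|v\|_*:=\|\nabla\cN(v-v_\Omega)\|$, so that $\|v\|_*+|v_\Omega|$ is an equivalent norm on $V^*$.

Define
\[
a_\ep(v,w):=\frac12\int_\Omega\int_\Omega K_\ep(x,y)(v(x)-v(y))(w(x)-w(y))\xd x\xd y\,,\qquad [v]_\ep^2:=a_\ep(v,v)\,,
\]
and $V_\ep:=\{v\in H:[v]_\ep<\infty\}$, with $\|v\|_{V_\ep}^2:=\|v\|^2+[v]_\ep^2$. In polar coordinates, $a_\ep=\int a^r\,\nu_\ep(\mathrm dr)$, where
\begin{align*}
a^r(v,w)&:=\frac d{r^2}\int_S\int_{\Omega\cap(\Omega-r\sigma)}(v(x+r\sigma)-v(x))(w(x+r\sigma)-w(x))\xd x\xd\sigma=(L_rv,w)\,,\\
L_rv(x)&:=\frac{2d}{r^2}\int_S\one_\Omega(x+r\sigma)(v(x)-v(x+r\sigma))\xd\sigma\,.
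\end{align*}
Sobolev functions are tacitly extended to $\R^d$ by an operator that is bounded on every $W^{k,p}$. In particular $a^r(v,v)\le C\|v\|_V^2$, and hence $\|v\|_{V_\ep}\le C\|v\|_V$. In this section $C$ depends only on $\Omega$, unless otherwise stated.

By Fatou's lemma the form $a_\ep$ is closed. We define $B_\ep$ as the associated self-adjoint operator: $B_\ep v=f\in H$ means that $v\in V_\ep$ and $a_\ep(v,w)=(f,w)$ for all $w\in V_\ep$. The local case is included by setting
\[
V_0:=V\,,\qquad a_0(v,w):=(\nabla v,\nabla w)\,,\qquad B_0:=-\Delta\ \text{ on }W\,,\qquad \ell_0:=0\,.
\]

The first lemma says that a function of finite nonlocal energy lies within distance $O(\ell_\ep)$ of a function in $V$.

\begin{lemma}\label{l:split}
If $\ell_\ep$ is below a threshold depending only on $\Omega$, then for every $v\in V_\ep$ there is $\tilde v\in V$ with
\[
\tilde v_\Omega=v_\Omega\,,\qquad\|\nabla\tilde v\|\le C[v]_\ep\,,\qquad\|v-\tilde v\|\le C\ell_\ep[v]_\ep\,.
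\]
Consequently $\|v-v_\Omega\|\le C[v]_\ep$, and
\begin{gather}
\label{interp}
\|v-v_\Omega\|^2\le C\big(\|v\|_*[v]_\ep+\ell_\ep^2[v]_\ep^2\big)\,,\\
\label{proj}
\|v-P_Rv\|\le C(\ell_\ep+R^{-1})[v]_\ep\,,\qquad\|\nabla P_Rv\|\le C(1+R\ell_\ep)[v]_\ep\,.
\end{gather}
\end{lemma}

\begin{proof}
For $\ep=0$ take $\tilde v=v$. For $\ep>0$, Markov's inequality gives $\nu_\ep((0,2\ell_\ep))\ge1/2$. Hence there is $r<2\ell_\ep$ with $a^r(v,v)\le2[v]_\ep^2$.

By the cone property there are $r_1>0$, a finite open cover $(O_j)$ of $\overline\Omega$, and nonempty open sets $S_j\subset S$, such that $x+s\sigma+s'\sigma'\in\Omega$ whenever $x\in O_j\cap\Omega$, $\sigma,\sigma'\in S_j$ and $s,s'\in[0,r_1]$. We assume $2\ell_\ep\le\min\{r_1,1\}$.

The differential of $(\sigma,\sigma')\mapsto\sigma+\sigma'$ has range $\sigma^\perp+\sigma'^\perp$, which is $\R^d$ when $\sigma'\ne\pm\sigma$. Since $d\geq2$, the image of the measure $\mathrm d\sigma\,\mathrm d\sigma'$ on $S_j\times S_j$ therefore dominates a multiple of Lebesgue measure on some ball $D_j\subset S_j+S_j$. Passing through the intermediate point $x+r\sigma$, we get
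\[
\int_{O_j\cap\Omega}\int_{D_j}|v(x+rz)-v(x)|^2\xd z\xd x\le Cr^2a^r(v,v)\le Cr^2[v]_\ep^2\,.
\]
Take $\beta_j\in C_c^\infty(D_j)$ with integral one, and put $v_j(x):=\int\beta_j(z)v(x+rz)\xd z$. Since $\nabla v_j(x)=-r^{-1}\int\nabla\beta_j(z)(v(x+rz)-v(x))\xd z$, we have
\[
\|v_j-v\|_{L^2(O_j\cap\Omega)}+r\|\nabla v_j\|_{L^2(O_j\cap\Omega)}\le Cr[v]_\ep\,.
\]
Let $(\chi_j)$ be a smooth partition of unity subordinate to $(O_j)$, and let $\tilde v:=\sum\chi_jv_j$. Then $\nabla\tilde v=\sum\chi_j\nabla v_j+\sum(v_j-v)\nabla\chi_j$, and both bounds on $\tilde v$ follow. They persist when the mean is corrected.

If $v_\Omega=0$, then $\|v\|^2=(v,\tilde v)+(v,v-\tilde v)\le C(\|v\|_*+\ell_\ep\|v\|)[v]_\ep$. This gives the Poincar\'e inequality and \eqref{interp}. For \eqref{proj}, treat $\tilde v$ and $v-\tilde v$ separately.
\end{proof}

From now on we assume $\ell_\ep\le\ell_*$, where $\ell_*=\ell_*(\Omega,C_\Pi)>0$ is so small that Lemma~\ref{l:split} applies and \eqref{interp} implies
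\begin{equation}\label{coer}
(C_\Pi+1)\|v\|^2\le\tfrac14[v]_\ep^2+C(\Omega,C_\Pi)\big(\|v\|_*^2+|v_\Omega|^2\big)\qquad\forall\,v\in V_\ep\,.
\end{equation}

The second lemma analyses the boundary layer at a fixed radius. Let $\delta$ be the signed distance to $\Gamma$, positive in $\Omega$, and let $\Gamma_r:=\{x\in\R^d:|\delta(x)|<r\}$. Fix $r_0\in(0,1)$ such that $\delta$ is smooth on $\Gamma_{4r_0}$, and a smooth compactly supported field $N$ equal to $\nabla\delta$ on $\Gamma_{3r_0}$. Integration along normal lines gives, for $r\le r_0$ and $f\in H^1(\R^d)$,
\begin{equation}\label{layer}
\|f\|_{L^2(\Gamma_r)}^2\le Cr\|f\|_{L^2}\|f\|_{H^1}\,,\qquad\text{and}\qquad
\|f\|_{L^2(\Gamma_r)}\le Cr\|f\|_{H^1}\ \text{ if }f|_\Gamma=0\,.
\end{equation}
We set
\[
\kappa:=\frac d2\int_S|\sigma_1|\sigma_2^2\xd\sigma\,,
\]
so that $\kappa=2/(3\pi)$ for $d=2$ and $\kappa=3/16$ for $d=3$.

\begin{lemma}\label{l:radius}
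Let $u\in W$, $w\in V$ and $r>0$.
\begin{enumerate}
\item $\|L_ru\|\le C\|u\|_W$.
\item If $u\in\cD$ and $r\le r_0$, then $|L_ru+\Delta u|\le C_u(r+\one_{\Gamma_r})$ in $\Omega$.
\item $|a_0(u,w)-a^r(u,w)|\le C\min\{r,1\}\|u\|_W\|w\|_V$.
\item If $w\in C^\infty(\overline\Omega)$, then $r^{-1}(a_0-a^r)(u,w)\to\kappa\int_\Gamma\nabla_\Gamma u\cdot\nabla_\Gamma w$ as $r\searrow0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $r>r_0$, (1) and (3) follow from $\|L_ru\|\le4dr^{-2}\|u\|$. Let $r\le r_0$. By density we may take $u\in\cD$ and $w$ smooth; for (4) this reduction uses (3).

{\sc Step 1}: comparison with a half-space. For $x\in\Gamma_r$ and $|s|\le1$,
\[
|\delta(x+sr\sigma)-\delta(x)-sr\,\sigma\cdot N(x)|\le Cs^2r^2\,.
\]
Therefore
\begin{equation}\label{half}
\one_\Omega(x+sr\sigma)=\one_{\{\delta(x)+sr\sigma\cdot N(x)>0\}}
\end{equation}
except for $\sigma$ in a set $E=E(x,s,r)$ on which $\sigma\cdot N(x)$ stays in an interval of length $Cr$. The law of $\sigma\cdot N(x)$ has density $c_d(1-t^2)^{(d-3)/2}$ on $(-1,1)$. Hence
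\begin{equation}\label{exc}
\int_E\mathrm d\sigma\le C\sqrt r\,,\qquad\int_E|\sigma-(\sigma\cdot N)N|\xd\sigma\le Cr\,.
\end{equation}

{\sc Step 2}: properties (1) and (2). Set $m_r(x):=\int_S\one_\Omega(x+r\sigma)\sigma\xd\sigma$. By Taylor's formula,
\[
\Big|L_ru(x)+\frac{2d}r\,m_r(x)\cdot\nabla u(x)\Big|\le2d\int_S\int_0^1|D^2u(x+sr\sigma)|\xd s\xd\sigma\,.
\]
The field $m_r$ vanishes in $\Omega\setminus\Gamma_r$. In $\Gamma_r$, the replacement \eqref{half} turns it into a vector parallel to $N$. By the second bound in \eqref{exc},
\[
|m_r\cdot\nabla u|\le\one_{\Gamma_r}\big(|N\cdot\nabla u|+Cr|\nabla u|\big)\,.
\]
Since $N\cdot\nabla u=0$ on $\Gamma$, (1) follows from \eqref{layer}. The same bounds give $|L_ru|\le C_u$. In $\Omega\setminus\Gamma_r$, a further Taylor expansion gives $L_ru=-\Delta u+O(r)$. This proves (2).

{\sc Step 3}: property (3). We use
\begin{gather*}
w(x+r\sigma)-w(x)=r\int_0^1\sigma\cdot\nabla w(x+sr\sigma)\xd s\,,\\
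\big\|r^{-1}(u(\cdot+r\sigma)-u)-\sigma\cdot\nabla u(\cdot+sr\sigma)\big\|_{L^2(\R^d)}\le Cr\|u\|_W\qquad(0\le s\le1)\,.
\end{gather*}
The substitution $y=x+sr\sigma$ yields
\begin{equation}\label{Ar}
a^r(u,w)=\int_{\R^d}A_r\nabla u\cdot\nabla w\xd y+O(r\|u\|_W\|w\|_V)\,,
\end{equation}
where
\[
A_r(y):=d\int_S\int_0^1\one_\Omega(y-sr\sigma)\one_\Omega(y+(1-s)r\sigma)\,\sigma\otimes\sigma\xd s\xd\sigma\,.
\]
Outside $\Gamma_r$ we have $A_r=\one_\Omega\mathrm{Id}$. In $\Gamma_r$ we apply \eqref{half} to both factors, at the cost of $C\sqrt r$. The resulting matrix vanishes when $\delta(y)\le0$, because a half-space is convex. It also commutes with the orthogonal maps fixing $N(y)$. Thus
\begin{equation}\label{Ar2}
A_r=\one_\Omega\Big(\mathrm{Id}-\theta_1(\delta/r)\,N\otimes N-\theta_2(\delta/r)(\mathrm{Id}-N\otimes N)\Big)+O(\sqrt r)\one_{\Gamma_r}\,,
\end{equation}
where
\[
\theta_i(t):=d\int_S\int_0^1\sigma_i^2\,\one_{\{t\le\max\{s\sigma_1,(s-1)\sigma_1\}\}}\xd s\xd\sigma\,.
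\]
Note that $0\le\theta_i\le1$, that $\theta_i=0$ on $[1,\infty)$, and that $\int_0^1\theta_2=\kappa$.

By \eqref{layer}, applied to $\nabla u$ and to $N\cdot\nabla u$, the remainder in \eqref{Ar2} and the term with $\theta_1$ contribute $O(r\|u\|_W\|w\|_V)$ to \eqref{Ar}. It remains to estimate
\[
J_r:=\int_\Omega\theta_2(\delta/r)\big(\nabla u-(N\cdot\nabla u)N\big)\cdot\nabla w\xd x\,.
\]
Set
\[
\Theta(x):=\int_0^{\delta(x)}\theta_2(t/r)\xd t\,,\qquad Z_{ij}:=N_j\partial_iu-N_i\partial_ju\,.
\]
The function $\Theta$ is Lipschitz on $\overline\Omega$, vanishes on $\Gamma$, and satisfies $0\le\Theta\le r$ and $\nabla\Theta=\theta_2(\delta/r)N$. The matrix $\Theta Z$ is antisymmetric with entries in $H_0^1(\Omega)$, so $\sum_{i,j}\int_\Omega\partial_j(\Theta Z_{ij})\partial_iw=0$. Consequently
\[
J_r=\sum_{i,j}\int_\Omega Z_{ij}\,\partial_j\Theta\,\partial_iw=-\sum_{i,j}\int_\Omega\Theta\,\partial_jZ_{ij}\,\partial_iw\,,
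\]
and $|J_r|\le Cr\|u\|_W\|\nabla w\|$.

{\sc Step 4}: property (4). For smooth $u$, the difference quotient in Step~3 equals $\sigma\cdot\nabla u(y)+r(\frac12-s)D^2u(y)\sigma\cdot\sigma+O(r^2)$. The middle term integrates to zero in $s$ for $y\notin\Gamma_r$. Hence the remainder in \eqref{Ar} is $O(r^2)$. The remainder in \eqref{Ar2} now contributes $O(r^{3/2})$, and the term with $\theta_1$ contributes $O(r^2)$. Finally, $J_r/r\to\kappa\int_\Gamma\nabla_\Gamma u\cdot\nabla_\Gamma w$ by the coarea formula.
\end{proof}

We can now estimate the consistency error
\[
R_\ep(u,v):=a_\ep(u,v)+(\Delta u,v)=\int(L_ru+\Delta u,v)\,\nu_\ep(\mathrm dr)\,,\qquad u\in H^2(\Omega)\,,\ v\in V_\ep\,.
\]
Part (1) of the next lemma contains \eqref{key}. The other parts are needed only for the optimality results.

\begin{lemma}\label{l:cons}
Let $v\in V_\ep$.
\begin{enumerate}
\item If $u\in W$, then $|R_\ep(u,v)|\le C\|u\|_W\min\{\|v\|,\ell_\ep[v]_\ep\}$.
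\item If $u\in\cD$, then $|R_\ep(u,v)|\le C_u\ell_\ep\big(\|v\|^{1/2}\|v\|_{V_\ep}^{1/2}+\ell_\ep^{1/2}\|v\|_{V_\ep}\big)$.
\item Assume \eqref{short}. If $u\in W$ and $w\in\cD$, then $\ell_\ep^{-1}R_\ep(u,w)\to-\kappa\int_\Gamma\nabla_\Gamma u\cdot\nabla_\Gamma w$.
\item Assume \eqref{short}. If $u\in\cD$, $q\in C^\infty(\overline\Omega)$ and $\dn q=-\kappa\Delta_\Gamma u$, then
\[
\|R_\ep(u+\ell_\ep q,\cdot)\|_{V_\ep^*}=o(\ell_\ep)\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The bound by $\|v\|$ follows from Lemma~\ref{l:radius}(1). For the other bound we may assume $v_\Omega=0$, since $R_\ep(u,1)=0$. We apply the first bound to $v-\tilde v$, and Lemma~\ref{l:radius}(3) to $\tilde v$.

(2) For $r\le r_0$, Lemma~\ref{l:radius}(2) and \eqref{layer} give
\[
|(L_ru+\Delta u,v)|\le C_u\big(r\|v\|+r\|\tilde v\|^{1/2}\|\tilde v\|_V^{1/2}+r^{1/2}\|v-\tilde v\|\big)\,.
\]
For $r>r_0$ the left-hand side is at most $C_u\|v\|$. We integrate in $r$, using Lemma~\ref{l:split} and $\int\min\{r,1\}^{1/2}\xd\nu_\ep\le\ell_\ep^{1/2}$.

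(3) By \eqref{short}, the probability measures $\ell_\ep^{-1}\min\{r,1\}\nu_\ep(\mathrm dr)$ concentrate at $0$. The claim follows from Lemma~\ref{l:radius}(3)--(4).

(4) The functionals $F_\ep:=\ell_\ep^{-1}R_\ep(u,\cdot)+R_\ep(q,\cdot)$ are bounded in $V_\ep^*$, uniformly in $\ep$. For $w\in\cD$, Lemma~\ref{l:radius}(3) gives $R_\ep(q,w)\to\int_\Gamma w\,\dn q$, so $F_\ep(w)\to0$ by (3). By density, $F_\ep(w)\to0$ for all $w\in V$.

Now let $\|v_\ep\|_{V_\ep}\le1$. By Lemma~\ref{l:split} and Rellich's theorem, every sequence $\ep\searrow0$ has a subsequence along which $v_\ep\to w$ in $H$, for some $w\in V$. Then $\ell_\ep^{-1}R_\ep(u,v_\ep-w)\to0$ by (2). Moreover, for every $q'\in W$, (1) gives
\[
|a_\ep(q,v_\ep-w)|\le C\|q-q'\|_V[v_\ep-w]_\ep+C\|q'\|_W\|v_\ep-w\|\,.
\]
Since $W$ is dense in $V$, it follows that $R_\ep(q,v_\ep-w)\to0$. Hence $F_\ep(v_\ep)\to0$.
\end{proof}

\section{Main results}\label{s:results}

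Fix $M>0$ and a compact interval $I\subset\operatorname{Int}D(\gamma)$. For $\ep\ge0$, let $\cA_\ep=\cA_\ep(M,I)$ be the set of data $(\tau,u_0,g)$ such that
\begin{gather*}
0\le\tau\le M\,,\qquad\|u_0\|_{V_\ep}+\|\hat\gamma(u_0)\|_{L^1(\Omega)}\le M\,,\qquad(u_0)_\Omega\in I\,,\\
\text{and either}\quad\|g\|_{H^1(0,T;H)}\le M\quad\text{or}\quad\|g\|_{L^2(0,T;H)}\le M\sqrt\tau\,.
\end{gather*}
For small $\ep$, the data of \cite[Theorem~3.3]{DST} satisfy these conditions with common $M$ and $I$. Data in $\cA_0$ belong to every $\cA_\ep$ after $M$ is enlarged. From now on $C$ may depend on $\Omega,T,\gamma,\Pi,M,I$, but not on the kernel.

A \emph{solution of problem $(P_\ep)$} with data $(\tau,u_0,g)$ is a triple $(u,\mu,\xi)$ with
\begin{gather*}
u\in H^1(0,T;V^*)\cap L^\infty(0,T;V_\ep)\cap L^2(0,T;D(B_\ep))\,,\qquad\tau u\in H^1(0,T;H)\,,\\
\mu\in L^2(0,T;V)\,,\qquad\xi\in L^2(0,T;H)\,,\qquad\xi\in\gamma(u)\ \text{ a.e.~in }Q\,,
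\end{gather*}
such that $u(0)=u_0$ and, almost everywhere in $(0,T)$,
\begin{equation}\label{P}
\langle\partial_tu,\varphi\rangle+(\nabla\mu,\nabla\varphi)=0\quad\forall\,\varphi\in V\,,\qquad
\mu=\tau\partial_tu+B_\ep u+\xi+\Pi(u)-g\,.
\end{equation}
Thus $(P_0)$ is the local problem \eqref{LOC}. The mean of $u$ is constant in time. Also, $u$ is weakly continuous in $H$, so norms in $L^\infty(0,T;H)$ are suprema over all times.

We begin with well-posedness, in the uniform form that we need. Closely related results are in \cite{DST,DST2,AT}.

\begin{theorem}\label{t:wp}
Let $\ep\ge0$, $\ell_\ep\le\ell_*$ and $(\tau,u_0,g)\in\cA_\ep$. Then $(P_\ep)$ has a solution, and its component $u$ is unique. Every solution satisfies
\begin{multline}\label{bounds}
\|u\|_{H^1(0,T;V^*)\cap L^\infty(0,T;V_\ep)}+\sqrt\tau\|\partial_tu\|_{L^2(Q)}+\|\hat\gamma(u)\|_{L^\infty(0,T;L^1(\Omega))}\\
+\|\mu\|_{L^2(0,T;V)}+\|\xi\|_{L^2(Q)}+\|B_\ep u\|_{L^2(Q)}\le C\,.
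\end{multline}
\end{theorem}

The main result is the following error estimate.

\begin{theorem}\label{t:rate}
Let $\ell_\ep\le\ell_*$. Let $(u_\ep,\mu_\ep,\xi_\ep)$ solve $(P_\ep)$ with data $(\tau_\ep,u_{0,\ep},g_\ep)\in\cA_\ep$, and let $u$ solve $(P_0)$ with data $(\tau,u_0,g)\in\cA_0$. Set $e_0:=u_{0,\ep}-u_0$ and
\[
\mathfrak d_\ep:=|\tau_\ep-\tau|+\|g_\ep-g\|_{L^2(0,T;V^*)}+\|e_0\|_{V^*}+\sqrt{\tau_\ep}\|e_0\|+|(e_0)_\Omega|^{1/2}\,.
\]
Then
\begin{equation}\label{rate}
\|u_\ep-u\|_{L^\infty(0,T;V^*)\cap L^2(0,T;V_\ep)\cap L^4(0,T;H)}+\sqrt{\tau_\ep}\|u_\ep-u\|_{L^\infty(0,T;H)}\le C(\ell_\ep+\mathfrak d_\ep)\,.
\end{equation}

Suppose only that $\tau_\ep\to\tau$, $u_{0,\ep}\rightharpoonup u_0$ in $H$ and $g_\ep\rightharpoonup g$ in $L^2(Q)$. Then $\|u_\ep-u\|_{L^\infty(0,T;H)\cap L^2(0,T;V_\ep)}\to0$. Moreover, $(u,\mu,\xi)$ solves $(P_0)$ for every weak limit point $(\mu,\xi)$ of $(\mu_\ep,\xi_\ep)$ in $L^2(0,T;V)\times L^2(Q)$.
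\end{theorem}

The second part, together with \eqref{bounds}, recovers the convergence result of \cite{DST} and allows $\tau_\ep=0$. The next theorem shows that $\ell_\ep$ is the exact order of the error.

\begin{theorem}\label{t:opt}
\leavevmode
\begin{enumerate}
\item There are $u_0\in\cD$ and a time-independent $g\in L^\infty(\Omega)$, depending only on $\Omega,\gamma,\Pi$, with the following property. For every family of kernels and every bounded family $\tau_\ep\ge0$, the function $u\equiv u_0$ solves $(P_0)$ with data $(\tau_\ep,u_0,g)$, and the solutions of $(P_\ep)$ with the same data satisfy
\[
\liminf_{\ep\searrow0}\,\ell_\ep^{-1}\|u_\ep-u\|_{L^2(0,T;V^*)}>0\,.
\]
\item Assume \eqref{short}. Let $u_\ep$ and $u$ solve $(P_\ep)$ and $(P_0)$ with the same data $(\tau,u_0,g)\in\cA_0$. Suppose that $u$ takes values in a compact interval near which $\Psi$ is of class $C^2$. Then $(u_\ep-u)/\ell_\ep\to u^{(1)}$ in $L^2(Q)$. Here $u^{(1)}\in L^2(0,T;V)$ is the unique function of zero spatial mean such that
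\begin{multline}\label{corr}
(u^{(1)}(t),\cN\varphi+\tau\varphi)+\int_0^t\big((\nabla u^{(1)},\nabla\varphi)+(\Psi''(u)u^{(1)},\varphi)\big)\\
=\kappa\int_0^t\!\int_\Gamma\nabla_\Gamma u\cdot\nabla_\Gamma\varphi
\end{multline}
for all $\varphi\in\cD$ of zero mean and almost all $t$. In particular, $u^{(1)}=0$ if and only if $\nabla_\Gamma u=0$ on $(0,T)\times\Gamma$.
\end{enumerate}
\end{theorem}

Equation \eqref{corr} is the weak form of the Cahn-Hilliard equation linearized at $u$, with zero initial value and boundary condition $\dn u^{(1)}=-\kappa\Delta_\Gamma u$.

For the pure equation, \eqref{rate} does not control the norm of $L^\infty(0,T;H)$ at first order. The last theorem shows that such a bound is false in general, and gives the correct one.

\begin{theorem}\label{t:pure}
Let $\ell_\ep\le\ell_*$, and let $u_\ep$ and $u$ solve $(P_\ep)$ and $(P_0)$ with the same data $(0,u_0,g)\in\cA_0$.
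\begin{enumerate}
\item For every potential, $\|u_\ep-u\|_{L^\infty(0,T;H)}\le C\ell_\ep^{3/4}$.
\item If $d\le3$ and $\gamma(s)=s^3$, then $\|u_\ep-u\|_{L^\infty(0,T;H)}\le C\ell_\ep$.
\item Let $\hat\gamma$ be the indicator function of $[-1,1]$, let $\Pi(s)=-\vartheta s$ with $\vartheta\ge0$, and assume \eqref{short}. Let either $d=3$ and $p=3/4$, or $d=2$ and $p>3/4$. Then, for suitable $M$, $I$ and $c>0$, and all small $\ep$,
\[
\sup_{(0,u_0,g)\in\cA_0}\|u_\ep-u\|_{L^\infty(0,T;H)}\ge c\,\ell_\ep^{\,p}\,.
\]
\end{enumerate}
\end{theorem}

The data constructed for (3) are smooth and depend on $\ep$. For the pure equation with logarithmic potential, our results place the optimal exponent in $L^\infty(0,T;H)$ between $3/4$ and $1$, but do not determine it.

\section{Proof of Theorem~\ref{t:wp}}\label{s:wp}

We use the standard inequality
\begin{equation}\label{accr}
(B_\ep v,\xi)\ge0\qquad\text{if }v\in D(B_\ep)\,,\ \xi\in H\,,\ \xi\in\gamma(v)\text{ a.e.}
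\end{equation}
To see it, note that $a_\ep$ is a Dirichlet form vanishing on constants. So $G_h:=(\mathrm{Id}+hB_\ep)^{-1}$ is symmetric and preserves positivity and constants. By Jensen's inequality, $(\xi,v-G_hv)\ge\int_\Omega(\hat\gamma(v)-\hat\gamma(G_hv))\ge0$. Divide by $h$ and let $h\searrow0$.

\subsection{Approximation}
For $\lambda\in(0,1)$, replace $\tau$ by $\tau+\lambda$ and $\gamma$ by its Yosida approximation $\gamma_\lambda$, whose primitive satisfies $0\le\hat\gamma_\lambda\le\hat\gamma$. System \eqref{P} is then equivalent to
\[
(\cN+\tau+\lambda)\partial_tu+B_\ep u=f-f_\Omega\,,\qquad f:=g-\gamma_\lambda(u)-\Pi(u)\,,\qquad u_\Omega=(u_0)_\Omega\,.
\]
On the zero-mean subspace of $H$, the product $((\cN+\tau+\lambda)\cdot,\cdot)$ is equivalent to the usual one. For this product the equation is a Lipschitz perturbation of the gradient flow of $\frac12[\cdot]_\ep^2$, with forcing in $L^2$ and initial datum of finite energy. Hence it has a solution $u^\lambda\in H^1(0,T;H)\cap L^2(0,T;D(B_\ep))$, and the chain rule holds for $[u^\lambda]_\ep^2$; see \cite[Theorem~3.6 and Proposition~3.12]{Brezis}. We put $\xi^\lambda:=\gamma_\lambda(u^\lambda)$.

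\subsection{Uniform estimates}
We omit the superscript $\lambda$. Testing by $\partial_tu$ gives
\begin{multline*}
\int_0^t\big(\|\partial_tu\|_*^2+(\tau+\lambda)\|\partial_tu\|^2\big)+\frac12[u(t)]_\ep^2+\int_\Omega\hat\gamma_\lambda(u(t))\\
\le C+\frac{C_\Pi}2\|u(t)\|^2+\int_0^t(g,\partial_tu)\,.
\end{multline*}
If $\|g\|_{L^2(Q)}\le M\sqrt\tau$, the last term is at most $C+\frac\tau2\int_0^t\|\partial_tu\|^2$. Otherwise we integrate by parts in time and bound it by $C+\frac12\|u(t)\|^2+\int_0^t\|u\|^2$. We then apply \eqref{coer} to $u(t)$, and use
\[
\|u(t)\|_*^2\le C+\eta\int_0^t\|\partial_tu\|_*^2+C_\eta\int_0^t\|u\|^2
\]
with $\eta$ small. Gronwall's lemma bounds the first three terms in \eqref{bounds}, with $\tau+\lambda$ and $\hat\gamma_\lambda$ in place of $\tau$ and $\hat\gamma$.

Let $m:=(u_0)_\Omega$, and choose $c>0$ with $I+[-c,c]\subset\operatorname{Int}D(\gamma)$. By convexity $\xi\,(m\pm c-u)\le\hat\gamma(m\pm c)$, so $c|\xi|\le\xi\,(u-m)+C$. Since $\|\nabla\mu\|=\|\partial_tu\|_*$, testing the equation for $\mu$ by $u-m$ bounds $\|\xi\|_{L^1(\Omega)}$. Testing it by $1$ then bounds $\mu_\Omega$. Finally, \eqref{accr} for $\gamma_\lambda$ gives $\|\xi\|^2+\|B_\ep u\|^2\le\|\xi+B_\ep u\|^2$. Altogether, almost everywhere in $(0,T)$,
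\begin{equation}\label{ptw}
\|\mu\|_V+\|\xi\|+\|B_\ep u\|\le C\big(1+\|\partial_tu\|_*+(\tau+\lambda)\|\partial_tu\|+\|g\|\big)\,.
\end{equation}
This bounds the remaining terms in \eqref{bounds}.

\subsection{Passage to the limit as $\lambda\searrow0$}
Let $e:=u^\lambda-u^{\lambda'}$. Since $\xi^\lambda\in\gamma(u^\lambda-\lambda\xi^\lambda)$, we have $(\xi^\lambda-\xi^{\lambda'})e\ge-(\lambda+\lambda')|\xi^\lambda\xi^{\lambda'}|$. Testing the difference of the equations by $e$ and using \eqref{coer}, we obtain
\[
\frac{\mathrm d}{\mathrm dt}\big(\|e\|_*^2+\tau\|e\|^2\big)+[e]_\ep^2
\le C\|e\|_*^2+\|\lambda\partial_tu^\lambda-\lambda'\partial_tu^{\lambda'}\|^2+2(\lambda+\lambda')\|\xi^\lambda\|\|\xi^{\lambda'}\|\,.
\]
The last two terms are $O(\lambda+\lambda')$ in $L^1(0,T)$. Thus $u^\lambda$ converges in $C^0([0,T];V^*)\cap L^2(0,T;V_\ep)$. The linear terms pass to the limit weakly along a subsequence, and $\xi\in\gamma(u)$ by strong-weak closedness. The bounds pass to the limit by lower semicontinuity.

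\subsection{Continuous dependence}
Let $e$ be the difference of two solutions with the same viscosity and mean, and with forcing terms $g_1,g_2$. The same test gives
\begin{equation}\label{stab}
\frac{\mathrm d}{\mathrm dt}\big(\|e\|_*^2+\tau\|e\|^2\big)+[e]_\ep^2\le C\|e\|_*^2+\|g_1-g_2\|^2\,.
\end{equation}
Hence $u$ is unique. The proof of \eqref{ptw} applies with $\lambda=0$ to every solution triple, so \eqref{bounds} holds for all of them. \qed

\section{Proof of Theorem~\ref{t:rate}}\label{s:rate}

\subsection{Equal viscosities and forcing terms}\label{ss:same}
Assume first that $\tau_\ep=\tau$ and $g_\ep=g$. Let $(u,\mu,\xi)$ be a local solution and set $e:=u_\ep-u$. For every $\varphi\in V_\ep$ of zero mean, \eqref{P} gives
\begin{equation}\label{err}
\langle\partial_te,\cN\varphi\rangle+\tau(\partial_te,\varphi)+a_\ep(e,\varphi)+\big(\xi_\ep-\xi+\Pi(u_\ep)-\Pi(u),\varphi\big)=-R_\ep(u,\varphi)\,.
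\end{equation}
We choose $\varphi=e-e_\Omega$. By Lemma~\ref{l:cons}(1) and \eqref{coer},
\begin{multline}\label{diff}
\frac12\frac{\mathrm d}{\mathrm dt}\big(\|e\|_*^2+\tau\|e\|^2\big)+\frac12[e]_\ep^2+(\xi_\ep-\xi,e)\\
\le C\big(\|e\|_*^2+\ell_\ep^2\|u\|_W^2+|e_\Omega|^2+|e_\Omega|\,\|\xi_\ep-\xi\|\big)\,.
\end{multline}
Here $(\xi_\ep-\xi)e\ge0$. By \eqref{bounds} and elliptic regularity, $\|u\|_{L^2(0,T;W)}\le C$. Gronwall's lemma yields
\begin{multline}\label{same}
\|e\|_{L^\infty(0,T;V^*)}^2+\tau\|e\|_{L^\infty(0,T;H)}^2+\|e\|_{L^2(0,T;V_\ep)}^2+\int_Q(\xi_\ep-\xi)e\\
\le C\big(\ell_\ep^2+\|e_0\|_{V^*}^2+\tau\|e_0\|^2+|(e_0)_\Omega|\big)\,.
\end{multline}

\subsection{General data}
Let $\bar u_\ep$ solve $(P_0)$ with data $(\tau_\ep,u_0,g_\ep)$, which belong to $\cA_0$. Estimate \eqref{same} applies to $u_\ep-\bar u_\ep$, with viscosity $\tau_\ep$.

The function $z:=\bar u_\ep-u$ has zero mean, vanishes at $t=0$, and belongs to $H^1(0,T;V^*)\cap L^2(0,T;V)$. We write $\tau_\ep\partial_t\bar u_\ep-\tau\partial_tu=\tau_\ep\partial_tz+(\tau_\ep-\tau)\partial_tu$ in $V^*$ and test by $z$. This gives
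\begin{equation}\label{locloc}
\frac{\mathrm d}{\mathrm dt}\big(\|z\|_*^2+\tau_\ep\|z\|^2\big)+\|\nabla z\|^2\le C\|z\|_*^2+C|\tau_\ep-\tau|^2\|\partial_tu\|_*^2+2(g_\ep-g,z)\,.
\end{equation}
The last term is at most $\frac12\|\nabla z\|^2+C\|g_\ep-g\|_{V^*}^2$. Gronwall's lemma and $\|z\|_{V_\ep}\le C\|z\|_V$ now give \eqref{rate}, except for the norm of $L^4(0,T;H)$. That bound follows by squaring \eqref{interp} and integrating in time, since $[u_\ep-u]_\ep\le C$.

\subsection{Weakly convergent data}
In this case $e_0\to0$ in $V^*$, hence in $H$ by \eqref{interp}. So the right-hand side of \eqref{same} tends to zero. By \eqref{bounds} and the Aubin-Lions lemma, the functions $\one_{(0,t)}z$ stay in a compact subset of $L^2(Q)$ as $t$ and $\ep$ vary. Therefore $\int_0^t(g_\ep-g,z)\to0$ uniformly in $t$. By \eqref{same} and \eqref{locloc}, the error tends to zero in $L^\infty(0,T;V^*)\cap L^2(0,T;V_\ep)$, and by \eqref{interp} also in $L^\infty(0,T;H)$.

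For $\varphi\in V$ we have
\[
(B_\ep u_\ep+\Delta u,\varphi)=a_\ep(u_\ep-u,\varphi)+R_\ep(u,\varphi)\to0\quad\text{in }L^2(0,T)\,.
\]
With \eqref{bounds}, this gives $B_\ep u_\ep\rightharpoonup-\Delta u$ in $L^2(Q)$. We conclude by passing to the limit in \eqref{P}, using the strong-weak closedness of $\gamma$. \qed

\section{Proof of Theorem~\ref{t:opt}}\label{s:opt}

In this section $e:=u_\ep-u$ and $v_\ep:=e/\ell_\ep$. By \eqref{same}, $v_\ep$ is bounded in $L^\infty(0,T;V^*)\cap L^2(0,T;V_\ep)$.

\subsection{The lower bound}
{\sc Step 1}: a profile that works for all radii. Put $D_r(\varphi):=(a_0-a^r)(\varphi,\varphi)$. We claim that there are $c>0$ and $\varphi\in\cD$ of zero mean such that
\begin{equation}\label{profile}
D_r(\varphi)\ge c\min\{r,1\}\qquad\forall\,r>0\,.
\end{equation}
Choose $\varphi_1\in\cD$ with $\nabla_\Gamma\varphi_1\not\equiv0$, and a nonzero $\varphi_2\in C_c^\infty(\Omega)$, with disjoint supports. Extending $\varphi_2$ by zero and using Plancherel's theorem,
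\[
D_r(\varphi_2)\ge d\int_{\R^d}\int_S\Big(|\sigma\cdot\zeta|^2-r^{-2}|\mathrm e^{ir\sigma\cdot\zeta}-1|^2\Big)|\hat\varphi_2(\zeta)|^2\xd\sigma\xd\zeta\,.
\]
The right-hand side is positive and continuous in $r$, and tends to $\|\nabla\varphi_2\|^2$ as $r\to\infty$.

By Lemma~\ref{l:radius}(4) there is $r_2>0$, smaller than the distance between the supports, such that $D_r(\varphi_1)\ge cr$ for $r\le r_2$. For these $r$ the mixed terms vanish, so $D_r(\varphi_1+k\varphi_2)\ge cr$ for every $k$. For $r>r_2$ and $k>0$ we have $D_r(\varphi_1+k\varphi_2)\ge c'k^2-C(k+1)$, with $c'>0$. Taking $k$ large and subtracting the mean proves \eqref{profile}.

{\sc Step 2}: the data. Fix $m\in\operatorname{Int}D(\gamma)$. The function $G(\eta):=\int_\Omega\hat\gamma(m+\eta\varphi)$ is convex and finite near $0$, hence twice differentiable almost everywhere there. Fix a small $\eta>0$ at which it is twice differentiable. Then
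\[
G(\eta+h)-G(\eta)-G'(\eta)h\le C_1h^2\qquad\text{for small }|h|\,.
\]
Let $u=u_0:=m+\eta\varphi$, and let $\xi$ be the element of least modulus of $\gamma(u)$. Then $\xi$ is bounded. The number $(\xi,\varphi)$ is a subgradient of $G$ at $\eta$, so it equals $G'(\eta)$. With $g:=-\Delta u+\xi+\Pi(u)$, the triple $(u,0,\xi)$ solves $(P_0)$ for every viscosity.

{\sc Step 3}: conclusion. Suppose that $v_\ep\to0$ in $L^2(0,T;V^*)$ along a sequence. By \eqref{interp}, $v_\ep\to0$ in $L^2(Q)$. Testing \eqref{err} by $e$ and using Lemma~\ref{l:cons}(2), we get
\begin{equation}\label{small}
\ell_\ep^{-2}\int_Q(\xi_\ep-\xi)e\le C_\Pi\|v_\ep\|_{L^2(Q)}^2+\ell_\ep^{-1}\int_0^T|R_\ep(u,v_\ep)|\to0\,.
\end{equation}
The subgradient inequalities at $u_\ep$ and at $u$ give
\[
(\xi_\ep,h\varphi-e)\le G(\eta+h)-\int_\Omega\hat\gamma(u_\ep)\le G(\eta+h)-G(\eta)-(\xi,e)\,.
\]
Hence $h(\xi_\ep-\xi,\varphi)\le(\xi_\ep-\xi,e)+C_1h^2$. With $h=\pm s\ell_\ep$ and $s>0$, this becomes
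\[
\ell_\ep^{-1}|(\xi_\ep-\xi,\varphi)|\le s^{-1}\ell_\ep^{-2}(\xi_\ep-\xi,e)+C_1s\,.
\]
Since $s$ is arbitrary, \eqref{small} shows that $\ell_\ep^{-1}(\xi_\ep-\xi,\varphi)\to0$ in $L^1(0,T)$.

Now divide \eqref{err} by $\ell_\ep$, with the function $\varphi$ of Step~1. By Lemma~\ref{l:cons}(1), $|a_\ep(v_\ep,\varphi)|\le C\|\varphi\|_W\|v_\ep\|$. So the whole left-hand side tends to zero in the sense of distributions on $(0,T)$. The right-hand side equals $\eta\ell_\ep^{-1}\int D_r(\varphi)\,\nu_\ep(\mathrm dr)$, which is at least $c\eta$ by \eqref{profile}. This contradiction proves (1).

\subsection{The first-order term}
Along a subsequence, $v_\ep\rightharpoonup u^{(1)}$ in $L^2(Q)$. By \eqref{proj}, $\nabla P_Ru^{(1)}$ is bounded in $L^2(Q)$ independently of $R$, so $u^{(1)}\in L^2(0,T;V)$.

Let $\eta>0$. Treating small and large values of $|e|$ separately, we find
\[
\big|\xi_\ep-\xi+\Pi(u_\ep)-\Pi(u)-\Psi''(u)e\big|\le\eta|e|+C_\eta\big(e^2+(\xi_\ep-\xi)e\big)\quad\text{a.e.~in }Q\,.
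\]
By \eqref{same}, the left-hand side is $o(\ell_\ep)$ in $L^1(Q)$. For $\varphi\in\cD$, Lemma~\ref{l:cons}(1) gives $a_\ep(v_\ep,\varphi)=-(v_\ep,\Delta\varphi)+O(\ell_\ep[v_\ep]_\ep)$.

We divide \eqref{err} by $\ell_\ep$ and integrate over $(0,t)$. The right-hand side converges by Lemma~\ref{l:cons}(1),(3) and dominated convergence. Hence $(v_\ep(t),\cN\varphi+\tau\varphi)$ converges boundedly for every $t$, and \eqref{corr} holds. Choosing eigenfunctions for $\varphi$, we see that $P_Rv_\ep$ converges strongly in $L^2(Q)$ for every $R$. By \eqref{proj}, so does $v_\ep$.

Let $w$ be the difference of two solutions of \eqref{corr}. Each coefficient of $w$ in the basis of eigenfunctions is absolutely continuous. Multiplying its equation by the coefficient itself and summing, we obtain
\[
\tfrac12\|w(t)\|_*^2+\int_0^t\|\nabla w\|^2\le\|\Psi''(u)\|_{L^\infty(Q)}\int_0^t\|w\|_*\|\nabla w\|\,.
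\]
Thus $w=0$, and the whole family converges. By uniqueness, $u^{(1)}=0$ if $\nabla_\Gamma u=0$. Conversely, if $u^{(1)}=0$, then for almost every $t$ we have $\int_\Gamma\nabla_\Gamma u(t)\cdot\nabla_\Gamma\varphi=0$ for all $\varphi\in W$, by density. The choice $\varphi=u(t)$ ends the proof. \qed

\section{Proof of Theorem~\ref{t:pure}}\label{s:pure}

Throughout this section $\tau=0$, so that $\|g\|_{H^1(0,T;H)}\le M$. We again write $e:=u_\ep-u$.

\subsection{General potentials}
We apply \eqref{stab} to $u_\ep(\cdot+h)$ and $u_\ep$. For $0<s<t<T-h$,
\[
\|u_\ep(t+h)-u_\ep(t)\|_*^2\le C\|u_\ep(s+h)-u_\ep(s)\|_*^2+Ch^2\,.
\]
Integrating in $s\in(0,t)$ and using \eqref{bounds}, we get $t\|u_\ep(t+h)-u_\ep(t)\|_*^2\le Ch^2$. Together with \eqref{ptw}, this yields
\begin{equation}\label{smooth}
\|\partial_tu_\ep(t)\|_*+\|\mu_\ep(t)\|_V+\|\xi_\ep(t)\|\le Ct^{-1/2}\quad\text{for a.e.~}t\,.
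\end{equation}
The same bound holds for $(u,\mu,\xi)$. We test the equation for $\mu$ by $-\Delta u$. By \eqref{accr}, $\|\Delta u\|^2\le\|\nabla\mu\|\|\nabla u\|+C\|\Delta u\|$, whence
\begin{equation}\label{H2}
\|u(t)\|_W\le Ct^{-1/4}\,.
\end{equation}

Inserting \eqref{H2} in \eqref{diff} gives $\|e(t)\|_*\le C\ell_\ep t^{1/4}$. We now use \eqref{diff} at a fixed time, together with \eqref{smooth}:
\[
[e]_\ep^2\le C\big(\|\partial_te\|_*\|e\|_*+\|e\|_*^2+\ell_\ep^2t^{-1/2}\big)\le C\big(\ell_\ep t^{-1/4}+\ell_\ep^2t^{-1/2}\big)\,.
\]
Therefore $\|e\|_*^2[e]_\ep^2\le C\ell_\ep^3$. Since also $[e]_\ep\le C$, inequality \eqref{interp} gives $\|e\|^2\le C\ell_\ep^{3/2}$. This proves (1).

\subsection{The quartic potential}
By \eqref{bounds}, $u_\ep$ is bounded in $L^\infty(0,T;L^4(\Omega))$. Testing the equation for $\mu_\ep$ by $\xi_\ep=u_\ep^3$ and using \eqref{accr}, we have
\[
\|\xi_\ep\|^2\le\|\mu_\ep\|_{L^4}\|u_\ep\|_{L^4}^3+C\|\xi_\ep\|\,.
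\]
So $\|u_\ep\|_{L^6}^3=\|\xi_\ep\|\le Ct^{-1/4}$ by \eqref{smooth}, and likewise for $u$. By H\"older's inequality, $\|\xi_\ep-\xi\|_{L^{6/5}}\le Ct^{-1/6}\|e\|$.

We split a test function of zero mean as $\varphi=\tilde\varphi+(\varphi-\tilde\varphi)$. Using $V\hookrightarrow L^6(\Omega)$, Lemma~\ref{l:cons}(1) and \eqref{H2}, we can write \eqref{err} as
\[
\langle\partial_te,\cN\varphi\rangle+a_\ep(e,\varphi)=\langle f(t),\varphi\rangle\,,\qquad
|f(t)|_\ep\le C\big(\ell_\ep t^{-1/4}+t^{-1/6}\|e(t)\|\big)\,,
\]
where $|\cdot|_\ep$ is the norm dual to $[\cdot]_\ep$ on functions of zero mean.

By Lemma~\ref{l:split}, $a_\ep$ is a closed coercive form on the zero-mean subspace of $V^*$, endowed with $\|\cdot\|_*$. Let $\mathcal S(t)$ be the associated self-adjoint semigroup. Then $e(t)=\int_0^t\mathcal S(t-s)f(s)\xd s$, and by the spectral theorem
\[
\|\mathcal S(t)f\|_*\le t^{-1/2}|f|_\ep\,,\qquad[\mathcal S(t)f]_\ep\le t^{-1}|f|_\ep\,.
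\]
Let $P:=P_{1/\ell_\ep}$. By \eqref{proj}, $\|e-Pe\|\le C\ell_\ep$, and $\|Pv\|^2\le\|v\|_*\|\nabla Pv\|\le C\|v\|_*[v]_\ep$ for $v$ of zero mean. Hence
\[
\|e(t)\|\le C\ell_\ep+C\int_0^t(t-s)^{-3/4}\big(\ell_\ep s^{-1/4}+s^{-1/6}\|e(s)\|\big)\xd s\,.
\]
The integrals $\int_0^t(t-s)^{-3/4}s^{-1/4}\xd s$ and $\int_0^t\big((t-s)^{-3/4}s^{-1/6}\big)^{12/11}\xd s$ are finite and independent of $t$. By H\"older's inequality, $\|e(t)\|^{12}\le C\ell_\ep^{12}+C\int_0^t\|e\|^{12}$. Gronwall's lemma proves (2).

\subsection{The double-obstacle potential}
We construct a local solution that reaches the obstacle at a time $t_0$ on a whole ball, except on many small bumps. The first-order term delays the contact of the nonlocal solution by a time of order $\ell_\ep$. During this delay the local solution loses mass from the bumps, and so the error concentrates.

{\sc Step 1}: the first-order term. Let $t_0:=T/2$. Fix $f\in C^\infty(\Gamma)$ with $\Delta_\Gamma f\not\equiv0$ and $t_0|f|\le1/4$. Fix $q\in C^\infty(\overline\Omega)$ of zero mean with $\dn q=-\kappa\Delta_\Gamma f$. Then $\Delta q$ also has zero mean. Expansion in eigenfunctions shows that the problem
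\[
\cN\partial_ty-\Delta y-\vartheta y=-\cN q+t(\Delta q+\vartheta q)\,,\qquad y(0)=0\,,
\]
has a solution $y\in C^0([0,T];W)\cap H^1(0,T;H)$ of zero mean. The function $v:=tq+y$ satisfies
\[
\cN\partial_tv-\Delta v-\vartheta v=0\,,\qquad v(0)=0\,,
\]
and it is continuous on $\overline Q$ because $d\le3$. The function $v(t_0)$ has zero mean and nonzero normal derivative, so it is positive somewhere. Choose a ball $\omega'\Subset\Omega$ and $v_*>0$ such that $v\ge v_*$ on $\omega'$ for all $t$ near $t_0$.

Next choose a ball $\omega\Subset\omega'$ and $\phi\in\cD$ of zero mean such that
\[
\phi=t_0f\text{ on }\Gamma\,,\qquad\phi=-1\text{ on }\omega\,,\qquad-1\le\phi\le\tfrac12\text{ in }\Omega\,,\qquad\phi\ge-\tfrac12\text{ in }\Omega\setminus\omega'\,.
\]
For instance, add a function supported in a thin boundary layer, a cutoff supported in a small ball, and a small third function that corrects the mean, all with disjoint supports. Set
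\[
U(t):=\frac t{t_0}\phi\,,\qquad h:=v_*\ell_\ep\,,\qquad t_1:=t_0(1+h)\,,\qquad r:=h^{1/4}\,.
\]

{\sc Step 2}: the data. Fix $\psi\in C_c^\infty(\omega)$ with $\psi\ge0$ and $\int\psi=1$. Let $\Lambda\ge1$ be a constant to be chosen. Below, $\ep$ is small depending on $\Lambda$, and the constants $C$ in Steps 2--4 do not depend on $\Lambda$. Define $\mathfrak c$ and $s$ by
\[
\mathfrak c:=r\ \text{ if }d=3\,,\qquad\mathfrak c:=|\log r|^{-1}\ \text{ if }d=2\,,\qquad s^d:=\mathfrak c/\Lambda\,.
\]
Then $s\to0$, $r/s\to0$ and $s^dr^{-d}\le\Lambda^{-1}r^{-2}$. Let $Y_1,\dots,Y_n$ be the cubes of a grid of mesh $s$ that meet $\operatorname{supp}\psi$, and let $x_i$ be their centres. These cubes lie in $\omega$, and $n\le Cs^{-d}$.

Take $\beta\in C_c^\infty(B(0,2))$ with $0\le\beta\le1$ and $\beta=1$ on $B(0,1)$. We define
\[
b:=r^2\sum_{i=1}^n\beta\Big(\frac{\cdot-x_i}r\Big)\,,\qquad u_0:=b\,,\qquad g:=\cN\partial_tU-\Delta(U+b)-\vartheta(U+b)\,.
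\]
We have $\|b\|_W^2\le Cnr^d\to0$. Hence $(0,u_0,g)\in\cA_0(M,[-\frac12,\frac12])$, with $M$ independent of $\ep$ and $\Lambda$. Since $|U+b|\le1$ for $t\le t_0$, uniqueness gives $u=U+b$ on $[0,t_0]$.

{\sc Step 3}: the nonlocal solution. Let $k:=U+b+\ell_\ep v$. We claim that $|k|\le1$ on $[0,t_1]\times\Omega$. For $x\in\omega'$ and $t\le t_1$ near $t_0$, we have $k\ge-1-h+\ell_\ep v_*=-1$. Elsewhere $U$ stays away from $-1$, and it always stays away from $1$. This proves the claim, and so $(\xi_\ep,u_\ep-k)\ge0$ on $(0,t_1)$.

We have $\cN\partial_tk-\Delta k-\vartheta k=g$. By Lemma~\ref{l:cons}(1),(4),
\[
R_\ep(k,\cdot)=tR_\ep(\phi/t_0+\ell_\ep q,\cdot)+R_\ep(b+\ell_\ep y,\cdot)=o(\ell_\ep)\quad\text{in }V_\ep^*\,,
\]
uniformly in $t$. The function $w:=u_\ep-k$ has zero mean, vanishes at $t=0$, and satisfies
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|w\|_*^2+[w]_\ep^2\le\vartheta\|w\|^2-R_\ep(k,w)\quad\text{on }(0,t_1)\,.
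\]
By \eqref{coer} and Gronwall's lemma,
\begin{equation}\label{w}
\|w(t_1)\|_*=o(h)\,.
\end{equation}

{\sc Step 4}: the local solution. The function $z:=u-U-b$ has zero mean and $z(t_0)=0$. For $\varphi\in V$ of zero mean,
\begin{equation}\label{z}
\langle\partial_tz,\cN\varphi\rangle+(\nabla z,\nabla\varphi)+(\xi-\vartheta z,\varphi)=0\,.
\end{equation}
On $(t_0,t_1)$ we have $\xi z\ge|\xi|(b-h)$. Indeed, where $\xi<0$ we have $u=-1$ and $-z=1+U+b\ge b-h$. Where $\xi>0$ we have $u=1$ and $z=1-U-b\ge b$. Moreover, $\|\xi(t)\|\le C$ for $t\ge t_0$, by \eqref{smooth}. Testing \eqref{z} by $z$ and using \eqref{coer}, we obtain
\begin{equation}\label{zest}
\|z(t_1)\|_*^2+\int_{t_0}^{t_1}\big(\|z\|_V^2+(|\xi|,b)\big)\le Ch^2\,.
\end{equation}

Fix $\beta_0\in C_c^\infty(B(0,1))$ with $\beta_0\ge0$ and $\int\beta_0=1$. Put
\[
\Phi_i:=r^{-d}\beta_0\Big(\frac{\cdot-x_i}r\Big)\,,\qquad c_i:=\int_{Y_i}\Delta\psi\,,\qquad\Phi:=\sum_{i=1}^nc_i\Phi_i\,.
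\]
Then $\Phi$ has zero mean and $|c_i|\le Cs^d$. Since $b=r^2$ on $\operatorname{supp}\Phi$ and $r^4=h$,
\[
|\Phi|\le\frac C{\Lambda h}\,b\,,\qquad\|\Phi\|_V^2\le Cs^dr^{-d-2}\le\frac C{\Lambda h}\,.
\]
We test \eqref{z} by $\Phi$ and integrate over $(t_0,t_1)$. By \eqref{zest},
\begin{equation}\label{zPhi}
|(\cN z(t_1),\Phi)|\le C\Lambda^{-1/2}h\,.
\end{equation}

We now replace $\Phi$ by $\Delta\psi$. Let $\zeta\in V$, and let $\zeta_i$ be its mean on $Y_i$. By \cite[Lemma~7.16]{GT},
\[
|\zeta(x)-\zeta_i|\le C\int_{Y_i}|x-x'|^{1-d}|\nabla\zeta(x')|\xd x'\quad\text{for a.e.~}x\in Y_i\,.
\]
Averaging against $\Phi_i$ and using the Cauchy-Schwarz inequality, we get
\[
|(\zeta,\Phi_i)-\zeta_i|\le C\int_{Y_i}(r+|x'-x_i|)^{1-d}|\nabla\zeta(x')|\xd x'\le C\mathfrak c^{-1/2}\|\nabla\zeta\|_{L^2(Y_i)}\,.
\]
With the Poincar\'e inequality on each cube, this gives
\begin{align*}
|(\Phi-\Delta\psi,\zeta)|&\le\sum_i\Big(|c_i|\,|(\zeta,\Phi_i)-\zeta_i|+\int_{Y_i}|\Delta\psi||\zeta-\zeta_i|\Big)\\
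&\le C(\Lambda^{-1/2}+s)\|\nabla\zeta\|\,.
\end{align*}
Take $\zeta=\cN z(t_1)$, and note that $(\cN z,\Delta\psi)=-(z,\psi)$. By \eqref{zest} and \eqref{zPhi}, $|(z(t_1),\psi)|\le C(\Lambda^{-1/2}+s)h$. We fix $\Lambda$ so large that, for small $\ep$,
\begin{equation}\label{zpsi}
|(z(t_1),\psi)|\le h/4\,.
\end{equation}

{\sc Step 5}: conclusion. Let $\varrho:=4r$ if $d=3$. If $d=2$, let $\varrho:=r^\alpha$, where $\alpha\in(0,1)$ satisfies $1-\alpha/4<p$. In both cases $\varrho/s\to0$. Let $\chi$ be the continuous function that equals $1$ on the balls $B(x_i,2r)$, vanishes outside the balls $B(x_i,\varrho)$, and is harmonic in between. Then $0\le\chi\le1$ and
\[
\|\nabla\chi\|^2\le Cn\mathfrak c\le C\,,\qquad\|\chi\|\le C(n\varrho^d)^{1/2}\le
\begin{cases}Ch^{1/4}&\text{if }d=3\,,\\ Ch^{\alpha/4}|\log h|^{1/2}&\text{if }d=2\,.\end{cases}
\]
In particular $\|\chi\|\to0$ and $\|\chi\|\le Ch^{1-p}$.

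Where $\psi(1-\chi)\neq0$ we have $b=0$ and $U(t_1)=-1-h$. Since $u\ge-1$, it follows that $z(t_1)\ge h$ there. Hence $(z(t_1),\psi(1-\chi))\ge3h/4$ for small $\ep$, and \eqref{zpsi} gives
\[
(z(t_1),\psi\chi)\le-h/2\,.
\]
Finally, $e=w+\ell_\ep v-z$, and $\psi\chi$ is bounded in $V$ and tends to zero in $H$. By \eqref{w},
\[
(e(t_1),\psi\chi)\ge h/2-o(h)\,.
\]
Thus $\|e(t_1)\|\ge ch/\|\chi\|\ge c'h^p$. As $h=v_*\ell_\ep$, this proves (3). \qed

\begin{thebibliography}{99}

\bibitem{AH} H.~Abels and C.~Hurm, Strong nonlocal-to-local convergence of the Cahn-Hilliard equation and its operator, \emph{J. Differential Equations} 402 (2024), 593--624.

\bibitem{AHK} H.~Abels, C.~Hurm and P.~Knopf, Nonlocal-to-local $L^p$-convergence of convolution operators with singular, anisotropic kernels, arXiv:2602.18183.

\bibitem{AT} H.~Abels and Y.~Terasawa, Existence and nonlocal-to-local convergence for singular, anisotropic nonlocal Cahn-Hilliard equations, arXiv:2512.01545.

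\bibitem{BF} B.~Balzarotti and A.~Fanizza, Nonlocal-to-local asymptotics of the Cahn-Hilliard equation with nonlocal Neumann boundary conditions, arXiv:2612.16381.

\bibitem{BBM} J.~Bourgain, H.~Brezis and P.~Mironescu, Another look at Sobolev spaces, in \emph{Optimal Control and Partial Differential Equations}, IOS Press, 2001, 439--455.

\bibitem{Brezis} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem{BIK} D.~Burago, S.~Ivanov and Y.~Kurylev, A graph discretization of the Laplace-Beltrami operator, \emph{J. Spectr. Theory} 4 (2014), 675--714.

\bibitem{CH} J.~W.~Cahn and J.~E.~Hilliard, Free energy of a nonuniform system. I. Interfacial free energy, \emph{J. Chem. Phys.} 28 (1958), 258--267.

\bibitem{CM} D.~Cioranescu and F.~Murat, A strange term coming from nowhere, in \emph{Topics in the Mathematical Modelling of Composite Materials}, Birkh\"auser, 1997, 45--93.

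\bibitem{DRST} E.~Davoli, H.~Ranetbauer, L.~Scarpa and L.~Trussardi, Degenerate nonlocal Cahn-Hilliard equations: well-posedness, regularity and local asymptotics, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 37 (2020), 627--651.

\bibitem{DST} E.~Davoli, L.~Scarpa and L.~Trussardi, Nonlocal-to-local convergence of Cahn-Hilliard equations: Neumann boundary conditions and viscosity terms, \emph{Arch. Ration. Mech. Anal.} 239 (2021), 117--149; arXiv:1908.00945.

\bibitem{DST2} E.~Davoli, L.~Scarpa and L.~Trussardi, Local asymptotics for nonlocal convective Cahn-Hilliard equations with $W^{1,1}$ kernel and singular potential, \emph{J. Differential Equations} 289 (2021), 35--58.

\bibitem{GL} G.~Giacomin and J.~L.~Lebowitz, Phase segregation dynamics in particle systems with long range interactions. I. Macroscopic limits, \emph{J. Stat. Phys.} 87 (1997), 37--61.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

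\bibitem{HST} Z.~Han, J.~Scott and X.~Tian, On optimal convergence rates for parametrized variational problems with applications to nonlocal models, arXiv:2611.09011.

\bibitem{MRST} S.~Melchionna, H.~Ranetbauer, L.~Scarpa and L.~Trussardi, From nonlocal to local Cahn-Hilliard equation, \emph{Adv. Math. Sci. Appl.} 28 (2019), 197--211.

\bibitem{Ponce} A.~C.~Ponce, An estimate in the spirit of Poincar\'e's inequality, \emph{J. Eur. Math. Soc.} 6 (2004), 1--15.

\bibitem{SS} Z.~Shi and J.~Sun, Convergence of the point integral method for Poisson equation on point cloud, arXiv:1403.2141.

\end{thebibliography}

\end{document}
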